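\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}

\title[Large cardinals and compactness for the chromatic number]{Large cardinal characterizations via compactness for the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E55; Secondary 03E05, 05C63, 05C15}
\keywords{Almost Strongly Compact Cardinal, Chromatic Number, List Colouring, Narrow System}

\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Chr}{\mathrm{Chr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{observation}[fact]{Observation}
\newtheorem{proposition}[fact]{Proposition}
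\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{question}[fact]{Question}

\begin{document}

\begin{abstract}
Feller and Holy characterized $\delta^+$-strongly compact cardinals, level by level, by compactness for list colouring with $\delta$ colours. We remove the lists from their theorem for a natural class of cardinals $\delta$, which contains all singular limits of strongly compact cardinals. We deduce in $\ZFC$ that the theorem of De Bruijn and Erd\H os has an analogue for every infinite number of colours if and only if there is a proper class of almost strongly compact cardinals. We also show that an inaccessible $\kappa$ is weakly or strongly compact as soon as the relevant graphs can be split into fewer than $\kappa$ list colourable pieces.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\delta$-colouring} of a graph assigns ordinals below $\delta$ to its vertices so that adjacent vertices receive different values. If each vertex $v$ comes with a list $L(v)$ from which its value has to be taken, we speak of an \emph{$L$-colouring}. De Bruijn and Erd\H os \cite{dbe} proved that for finite $\delta$, the existence of a $\delta$-colouring depends only on the finite subgraphs. This paper determines what it takes for their theorem to have an analogue for every infinite~$\delta$. We work in $\ZFC$.

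\begin{definition}
Let $\delta<\kappa\le\lambda$ be infinite cardinals. We write $\Chr(\delta,\kappa,\lambda)$ if a graph of size at most $\lambda$ is $\delta$-colourable provided that all of its subgraphs of size less than $\kappa$ are. We write $\Chr(\delta,\kappa)$ if this holds for all $\lambda$.
\end{definition}

The principle $\Chr(\delta,\kappa)$ is called \emph{$\kappa$-compactness for $\delta$-colouring} in \cite{fh}. The corresponding principles for $L$-colourings are \emph{$\kappa$-compactness for $\delta$-list-colouring}, where the lists are subsets of $\delta$, and \emph{$\kappa$-compactness for ${<}\delta$-list-colouring}, where they belong to $[\delta]^{<\delta}$.

\begin{definition}[\cite{fh,bu}]
Let $\tau\le\kappa\le\lambda$ be uncountable cardinals with $\tau$ regular. The cardinal $\kappa$ is \emph{$(\tau,\lambda)$-compact} if an $\mathcal L_{\tau,\omega}$-theory with at most $\lambda$ symbols has a model provided that all of its subsets of size less than $\kappa$ do. It is \emph{$\tau$-strongly compact} if this holds for all $\lambda$. An uncountable limit cardinal $\kappa$ is \emph{almost strongly compact} if it is $\delta^+$-strongly compact for all infinite $\delta<\kappa$.
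\end{definition}

In these terms, weak compactness of $\kappa$ is $(\kappa,\kappa)$-compactness, and strong compactness is $\kappa$-strong compactness. Our starting point is \cite[Theorem 7]{fh}.

\begin{theorem}[Feller, Holy]\label{th:fh}
Let $\delta\le\kappa\le\lambda$ be infinite cardinals with $\delta$ regular.
\begin{enumerate}
\item For $\delta<\kappa$ and $\lambda^\delta=\lambda$, the $(\delta^+,\lambda)$-compactness of $\kappa$ is equivalent to $\kappa$-compactness for $\delta$-list-colouring for graphs of size at most $\lambda$.
\item For $\delta>\omega$ and $\lambda^{<\delta}=\lambda$, the $(\delta,\lambda)$-compactness of $\kappa$ is equivalent to $\kappa$-compactness for ${<}\delta$-list-colouring for graphs of size at most $\lambda$.
\end{enumerate}
\end{theorem}

Compact cardinals also yield compactness for ordinary colouring; see Bagaria and Magidor \cite{bm}. Feller and Holy point to the converse as the difficult direction. Shelah \cite{sh1006} showed that compactness for $\omega$-colouring implies instances of stationary reflection and of the singular cardinal hypothesis, and Lambie-Hanson and Rinot \cite{lhr} obtained incompactness from square-like principles. These results do not produce compact cardinals. Indeed, the lists cannot be removed from Theorem \ref{th:fh}(1) for arbitrary $\delta$. By a result of Shelah \cite[Theorem 5.2]{sh347}, which builds on \cite{bdm}, the $\GCH$ is consistent with $\Chr(\omega_1,\aleph_\omega,\aleph_{\omega+1})$, relative to a supercompact cardinal.

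\medskip

Our main result says that the lists can be removed once compactness for all smaller numbers of colours has set in by $\delta^+$.

\begin{theorem}\label{th:main}
Let $\delta<\kappa\le\lambda=\lambda^\delta$ be cardinals, where $\delta$ is an uncountable strong limit cardinal. Assume that
\begin{enumerate}
\item[(a)] $\Chr(\theta,\delta^+,\lambda)$ holds for all infinite $\theta<\delta$, and
\item[(b)] $\delta$ is singular or $2^\delta=\delta^+$.
\end{enumerate}
Then $\kappa$ is $(\delta^+,\lambda)$-compact if and only if $\Chr(\delta,\kappa,\lambda)$ holds.

In particular, if $\delta$ is almost strongly compact and satisfies \textup{(b)}, and $\kappa>\delta$, then:
\begin{itemize}
\item $\kappa$ is $\delta^+$-strongly compact if and only if $\Chr(\delta,\kappa)$ holds.
\item If $\kappa$ is inaccessible and no cardinal in $(\delta,\kappa)$ is measurable, then $\kappa$ is weakly compact if and only if $\Chr(\delta,\kappa,\kappa)$ holds, and strongly compact if and only if $\Chr(\delta,\kappa)$ holds.
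\end{itemize}
\end{theorem}

Neither (a) nor (b) can be omitted. Since (a) only mentions ordinary colourings, and (b) is automatic for singular $\delta$, we obtain an equivalence without any side conditions.

\begin{theorem}\label{th:global}
The following are equivalent.
\begin{enumerate}
\item For every infinite $\delta$, there is $\kappa>\delta$ such that $\Chr(\delta,\kappa)$ holds.
\item For every infinite $\delta$, there is a $\delta^+$-strongly compact cardinal.
\item There is a proper class of almost strongly compact cardinals.
\end{enumerate}
\end{theorem}

This is the same large cardinal axiom that Boney and Unger \cite{bu} extracted from the tameness of abstract elementary classes.

Our last result strengthens Theorem \ref{th:fh}(2) for inaccessible $\delta$. We say that a graph is \emph{$L$-colourable in $\mu$ pieces} if its vertex set is a union of $\mu$ sets, each of which induces an $L$-colourable subgraph.

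\begin{theorem}\label{th:pieces}
Let $\delta\le\kappa\le\lambda=\lambda^{<\delta}$ be cardinals with $\delta$ inaccessible. Then $\kappa$ is $(\delta,\lambda)$-compact if and only if every graph of size at most $\lambda$ with lists $L(v)\in[\delta]^{<\delta}$, whose subgraphs of size less than $\kappa$ are $L$-colourable, is $L$-colourable in fewer than $\delta$ pieces.
\end{theorem}

For $\delta=\kappa$, this characterizes the weakly and the strongly compact cardinals among the inaccessibles. The number of pieces is optimal, since for $\delta=\kappa=\lambda$ the partition into singletons has at most $\delta$ pieces.

\medskip

Section \ref{section:systems} reduces compactness of a cardinal to the solvability of certain systems of partial functions. Section \ref{section:graphs} contains three graph constructions, from which we derive Theorems \ref{th:main} and \ref{th:global} in Section \ref{section:main}. Theorem \ref{th:pieces} is proved in Section \ref{section:pieces}, and Section \ref{section:hypotheses} shows that our hypotheses are needed.

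\section{Filters and Systems}\label{section:systems}

Let $E\subseteq\cP(I)$ contain $I$ and be closed under complements. As in \cite{fh}, a \emph{${<}\kappa$-complete filter} on $E$ is a set $F\subseteq E$ that contains $I$, is upward closed in $E$, and in which any fewer than $\kappa$ sets have a common point. It \emph{measures} $E$ if it contains $A$ or $I\setminus A$ for each $A\in E$. The \emph{$(\tau,\lambda)$-filter extension property} of $\kappa$ says that if $|E|\le\lambda$, then each ${<}\kappa$-complete filter on $E$ extends to a ${<}\tau$-complete filter that measures $E$. We will use \cite[Propositions 10 and 11]{fh} in the following form.

\begin{fact}\label{fact:fh}
Let $\tau\le\kappa\le\lambda=\lambda^{<\tau}$ be uncountable cardinals with $\tau$ regular. Then $\kappa$ is $(\tau,\lambda)$-compact if and only if it has the $(\tau,\lambda)$-filter extension property. In this case, $\kappa$-compactness for ${<}\tau$-list-colouring holds for graphs of size at most $\lambda$, and hence $\Chr(\theta,\kappa,\lambda)$ holds for all infinite $\theta<\tau$.
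\end{fact}

\begin{definition}
Let $\tau$ be regular and uncountable. A \emph{$\tau$-system} on a set $W$ is a family $T=(T_a)_{a\in[W]^{<\tau}}$ with $T_a\subseteq{}^a2$, such that $y\res a\in T_a$ whenever $a\subseteq b$ and $y\in T_b$. A \emph{solution on} $s\subseteq W$ is a function $z\in{}^s2$ with $z\res a\in T_a$ for all $a\in[s]^{<\tau}$. We call $T$ \emph{solvable} if it has a solution on $W$, and \emph{${<}\kappa$-solvable} if it has a solution on every $s\in[W]^{<\kappa}$.
\end{definition}

\begin{lemma}\label{lem:systems}
Let $\tau,\kappa,\lambda$ be as in Fact \ref{fact:fh}. If every ${<}\kappa$-solvable $\tau$-system on a set of size at most $\lambda$ is solvable, then $\kappa$ is $(\tau,\lambda)$-compact.
\end{lemma}
\begin{proof}
Let $F$ be a ${<}\kappa$-complete filter on $E\subseteq\cP(I)$, where $|E|\le\lambda$. For $i\in I$, define $z_i\in{}^E2$ by letting $z_i(A)=1$ if and only if $i\in A$. For $a\in[E]^{<\tau}$, let
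\[T_a=\{z_i\res a\mid i\in I\text{ and }i\in A\text{ for all }A\in a\cap F\}.\]
This $\tau$-system is ${<}\kappa$-solvable by the completeness of $F$. Let $z$ be a solution on $E$, and let $U=z^{-1}\{1\}$. For each $a\in[E]^{<\tau}$, there is a point of $I$ that lies in all members of $a\cap F$, and that lies in a member $A$ of $a$ exactly when $A\in U$. It follows that $U\supseteq F$ is a ${<}\tau$-complete filter that measures $E$, so Fact \ref{fact:fh} applies.
\end{proof}

Two functions are \emph{compatible} if their union is a function. A \emph{labelling} of $T$ is a function whose domain is one of the sets $T_a$. Labellings $f$ and $f'$ \emph{meet} if $f(y)=f'(y')$ for some compatible $y$ and $y'$. The \emph{graph of} a family $(f_v)_{v\in G}$ of labellings has vertex set $G$, and $u,v$ are adjacent if $f_u$ and $f_v$ do not meet. This is a variant of the graph of eventually different functions of Erd\H os and Hajnal \cite{eh}.

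\begin{observation}\label{obs:local}
Let $T$ be a ${<}\kappa$-solvable $\tau$-system, where $\tau\le\kappa$. Let $\G$ be the graph of a family $(f_v)_{v\in G}$ of labellings of $T$, and let $L(v)=\ran f_v$. Then every subgraph of $\G$ of size less than $\kappa$ is $L$-colourable.
\end{observation}
\begin{proof}
Let $H\in[G]^{<\kappa}$, and write $\dom f_v=T_{a_v}$. The set $\bigcup_{v\in H}a_v$ has size less than $\kappa$, so it carries a solution $z$. Colour $v\in H$ by $f_v(z\res a_v)$.
\end{proof}

We will pass from a colouring to a solution through the following intermediate object. Cofinality of subsets of $[W]^{\le\delta}$ always refers to inclusion.

\begin{definition}
Let $T$ be a $\delta^+$-system on $W$, and let $\theta<\delta$ be a possibly finite cardinal. A \emph{$\theta$-skeleton} of $T$ is a family $(K_a)_{a\in S}$ such that
\begin{itemize}
\item $S\subseteq[W]^{\le\delta}$ is cofinal, and $K_a\in[T_a]^{\le\theta}$ for all $a\in S$, and
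\item for every $B\in[S]^{\le\delta}$, there is a set $K$ of at most $\theta$ functions such that for each $a\in B$, some member of $K$ extends some member of $K_a$.
\end{itemize}
\end{definition}

Skeletons are a variant of the narrow systems of Magidor and Shelah \cite{ms}, in the two-cardinal form due to Lambie-Hanson \cite{lh}. The plan of first finding a narrow subsystem, and then a branch through it, comes from their work on tree properties. Here, both steps will be carried out by colouring graphs.

\section{Three Graph Constructions}\label{section:graphs}

Throughout this section, $\delta$ is an uncountable strong limit cardinal and $\delta<\kappa\le\lambda=\lambda^\delta$. For each $\gamma<\delta^+$, we fix an injection $e_\gamma\colon\gamma+1\to\delta$. We also fix a ${<}\kappa$-solvable $\delta^+$-system $T$ on a set $W$ of size at most $\lambda$, and let $D=[W]^{\le\delta}$. Since $D$ is closed under unions of length $\delta$, any partition of a cofinal subset of $D$ into at most $\delta$ parts has a cofinal part.

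The first construction combines Ulam's matrix on $\delta^+$ with the pigeonhole principle for ${}^\delta2$.

\begin{lemma}\label{lem:skeleton}
If $2^\delta=\delta^+$ and $\Chr(\delta,\kappa,\lambda)$ holds, then $T$ has a $\theta$-skeleton for some $\theta<\delta$.
\end{lemma}
\begin{proof}
As $2^\delta=\delta^+$, there is a map $o\colon\bigcup_{a\in D}T_a\to\delta^+$ that is injective on each $T_a$. For $\sigma\in{}^\delta D$, let $a_\sigma=\bigcup\ran\sigma\in D$. For $\alpha<\delta^+$ and $y\in T_{a_\sigma}$, let
\[
p_{\sigma,\alpha}(y)=
\begin{cases}
\bigl(0,\,\xi,\,e_{o(y\res\sigma(\xi))}(\alpha)\bigr)&\text{if $\xi<\delta$ is least with $o(y\res\sigma(\xi))>\alpha$,}\\
(1,\,0,\,0)&\text{if there is no such $\xi$, and $o(y)>\alpha$,}\\
\bigl(2,\,e_\alpha(o(y)),\,0\bigr)&\text{otherwise.}
\end{cases}
\]
We call the first entry of such a triple its \emph{type}, and the second its \emph{rank}. For $x\in{}^\delta2$, define a labelling with domain $T_{a_\sigma}$ by
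\[f_{\sigma,\alpha,x}(y)=\bigl(p_{\sigma,\alpha}(y),\,x\res(r+1)\bigr),\quad\text{where $r$ is the rank of $p_{\sigma,\alpha}(y)$.}\]
The graph $\G$ of this family has vertex set ${}^\delta D\times\delta^+\times{}^\delta2$, which has size at most $\lambda$. All labellings take their values in one set of size $2^{<\delta}=\delta$. By Observation \ref{obs:local} and $\Chr(\delta,\kappa,\lambda)$, there is a $\delta$-colouring $c$ of $\G$.

Call $(n,\zeta)\in\delta\times\delta$ a \emph{code} for $(\sigma,\alpha)$ if there are $x_0,x_1\in{}^\delta2$ such that $x_i(\zeta)=i$ and $c(\sigma,\alpha,x_i)=n$ for $i<2$. Codes exist because $2^\delta>\delta$. For each $\sigma$, choose $t_\sigma=(n_\sigma,\zeta_\sigma)$ such that
\[A_\sigma=\{\alpha<\delta^+\mid t_\sigma\text{ is a code for }(\sigma,\alpha)\}\]
is unbounded in $\delta^+$. Let
\[K_{\sigma,\alpha}=\{y\in T_{a_\sigma}\mid o(y)\le\alpha\text{ and }e_\alpha(o(y))<\zeta_\sigma\},\]
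and note that $|K_{\sigma,\alpha}|\le|\zeta_\sigma|$.

\begin{claim}\label{cl:rich}
There are $t=(n,\zeta)\in\delta\times\delta$ and $s\in{}^\zeta D$ such that every $B\in[D]^{\le\delta}$ is contained in the range of some member of
\[\Sigma_{t,s}=\{\sigma\in{}^\delta D\mid t_\sigma=t\text{ and }\sigma\res\zeta=s\}.\]
\end{claim}
\begin{proof}
Otherwise, choose a counterexample $\{b_{t,s}(\eta)\mid\eta<\delta\}$ for each pair $(t,s)$. Let $((n_\xi,\zeta_\xi,\eta_\xi))_{\xi<\delta}$ list every element of $\delta^3$ unboundedly often. Define $\sigma$ recursively by
\[\sigma(\xi)=b_{(n_\xi,\zeta_\xi),\,\sigma\res\zeta_\xi}(\eta_\xi)\]
if $\zeta_\xi\le\xi$, and by $\sigma(\xi)=\emptyset$ otherwise. Then $\ran\sigma$ contains the counterexample chosen for $(t_\sigma,\sigma\res\zeta_\sigma)$, which is a contradiction.
\end{proof}

Fix such $t=(n,\zeta)$ and $s$. Let $\Sigma=\Sigma_{t,s}$ and $\theta=|\zeta|+\omega<\delta$.

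\begin{claim}\label{cl:link}
Let $\sigma,\sigma'\in\Sigma$ with $a_\sigma\in\ran\sigma'$, and let $\alpha\in A_\sigma$ and $\alpha'\in A_{\sigma'}$ with $\alpha>\alpha'$. Then some member of $K_{\sigma',\alpha'}$ extends some member of $K_{\sigma,\alpha}$.
\end{claim}
\begin{proof}
Choose $x,x'\in{}^\delta2$ with $x(\zeta)=0$, $x'(\zeta)=1$ and $c(\sigma,\alpha,x)=c(\sigma',\alpha',x')=n$. These two vertices are not adjacent, so their labellings meet. As $a_\sigma\subseteq a_{\sigma'}$, this yields $y'\in T_{a_{\sigma'}}$ such that
\[f_{\sigma,\alpha,x}(y)=f_{\sigma',\alpha',x'}(y'),\quad\text{where }y=y'\res a_\sigma.\]
The triple $p_{\sigma,\alpha}(y)=p_{\sigma',\alpha'}(y')$ has some rank $r<\zeta$, since $x(\zeta)\ne x'(\zeta)$.

Suppose that it has type $0$. We have $\sigma(r)=s(r)=\sigma'(r)$, and hence $y\res\sigma(r)=y'\res\sigma'(r)$. For $\gamma=o(y\res\sigma(r))$, we obtain $e_\gamma(\alpha)=e_\gamma(\alpha')$, although $e_\gamma$ is injective.

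Suppose that it has type $1$. Then $o(y)>\alpha$, and $o(y'\res\sigma'(\xi))\le\alpha'$ for all $\xi<\delta$. Choosing $\xi$ with $\sigma'(\xi)=a_\sigma$, we obtain $o(y)\le\alpha'<\alpha$, again a contradiction.

So it has type $2$, and $r<\zeta$ implies that $y\in K_{\sigma,\alpha}$ and $y'\in K_{\sigma',\alpha'}$.
\end{proof}

It remains to remove the dependence on $\alpha$.

\begin{claim}\label{cl:root}
For each $\sigma\in\Sigma$, there is $R_\sigma\in[T_{a_\sigma}]^{\le\theta}$ such that for every $Y\in[T_{a_\sigma}]^{\le\theta}$, unboundedly many $\alpha\in A_\sigma$ satisfy $K_{\sigma,\alpha}\cap Y\subseteq R_\sigma$.
\end{claim}
\begin{proof}
Otherwise, we may recursively choose $Y_\eta\in[T_{a_\sigma}]^{\le\theta}$ and $\beta_\eta<\delta^+$ for $\eta<\theta^+$, such that $K_{\sigma,\alpha}$ intersects $Y_\eta\setminus\bigcup_{\eta'<\eta}Y_{\eta'}$ for all $\alpha\in A_\sigma$ above $\beta_\eta$. As $\theta^+\le\delta$, some $\alpha\in A_\sigma$ lies above every $\beta_\eta$. Then $K_{\sigma,\alpha}$ intersects $\theta^+$ pairwise disjoint sets, but it has size at most $\theta$.
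\end{proof}

Let $S=\{a_\sigma\mid\sigma\in\Sigma\}$, which is cofinal by Claim \ref{cl:rich}. For $a\in S$, choose $\sigma_a\in\Sigma$ with $a_{\sigma_a}=a$, and let $K_a=R_{\sigma_a}$. We verify that $(K_a)_{a\in S}$ is a $\theta$-skeleton.

Given $B\in[S]^{\le\delta}$, pick $\sigma'\in\Sigma$ with $B\subseteq\ran\sigma'$, pick $\alpha'\in A_{\sigma'}$, and let $K=K_{\sigma',\alpha'}$. Let $a\in B$ and $Y=\{y'\res a\mid y'\in K\}$. By Claim \ref{cl:root}, there is $\alpha>\alpha'$ in $A_{\sigma_a}$ with $K_{\sigma_a,\alpha}\cap Y\subseteq K_a$. By Claim \ref{cl:link}, the set $K_{\sigma_a,\alpha}\cap Y$ is nonempty. Thus some member of $K$ extends some member of $K_a$.
\end{proof}

The second construction uses $\theta$ colours to make a $\theta$-skeleton narrower.

\begin{lemma}\label{lem:narrowing}
Assume that $\Chr(\theta,\delta^+,\lambda)$ holds for all infinite $\theta<\delta$. If $T$ has a $\theta$-skeleton for some $\theta<\delta$, then $T$ is solvable.
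\end{lemma}
\begin{proof}
Let $(K_a)_{a\in S}$ be a $\theta$-skeleton with $\theta$ as small as possible. Each $K_a$ is nonempty, so we may write $K_a=\{y^a_\xi\mid\xi<\theta\}$, allowing repetitions. For every $B\in[S]^{\le\delta}$, there is a map $\ell\colon B\to\theta\times\theta$ such that
\begin{equation}\label{eq:labels}
\ell(a)=\ell(b)=(\xi,\eta)\quad\Longrightarrow\quad y^a_\xi\text{ and }y^b_\xi\text{ are compatible.}
\end{equation}
Indeed, enumerate the set $K$ provided for $B$ as $\{z_\eta\mid\eta<\theta\}$, and let $\ell(a)$ be any pair $(\xi,\eta)$ with $y^a_\xi\subseteq z_\eta$.

Suppose that $\theta$ is infinite. There are functions $\pi_\gamma\colon\theta\to\theta$ for $\gamma<\theta^+$, any two of which agree only on a bounded subset of $\theta$: given a surjection $s\colon\theta\to\gamma$, choose $\pi_\gamma(\xi)$ outside of $\{\pi_{s(\eta)}(\xi)\mid\eta\le\xi\}$. For $\gamma\ne\gamma'$, let $\Delta(\gamma,\gamma')<\theta$ be least such that $\pi_\gamma(\xi)\ne\pi_{\gamma'}(\xi)$ for all $\xi\ge\Delta(\gamma,\gamma')$.

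Define a graph on $S\times\theta^+$ by joining $(a,\gamma)$ and $(b,\gamma')$ if $\gamma\ne\gamma'$ and
\[y^a_\xi\text{ and }y^b_\xi\text{ are incompatible for all }\xi<\Delta(\gamma,\gamma').\]
This graph has size at most $\lambda$. For $B$ and $\ell$ as above, colour $(a,\gamma)\in B\times\theta^+$ by $(\xi,\eta,\pi_\gamma(\xi))$, where $\ell(a)=(\xi,\eta)$. If $(a,\gamma)$ and $(b,\gamma')$ receive the same colour and $\gamma\ne\gamma'$, then $\xi<\Delta(\gamma,\gamma')$, so these vertices are not adjacent by \eqref{eq:labels}. Hence all subgraphs of size at most $\delta$ are $\theta$-colourable, and the whole graph has a $\theta$-colouring~$c$.

For each $a\in S$, there are distinct $\gamma,\gamma'<\theta^+$ and $n<\theta$ with $c(a,\gamma)=c(a,\gamma')=n$. As $\theta^+\le\delta$, a single triple $(\gamma,\gamma',n)$ works for all $a$ in a cofinal set $S'\subseteq S$. For $a\in S'$, let $K'_a=\{y^a_\xi\mid\xi<\Delta(\gamma,\gamma')\}$.

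Given $B\in[S']^{\le\delta}$, pick $b\in S'$ with $\bigcup B\subseteq b$. For $a\in B$, the vertices $(a,\gamma)$ and $(b,\gamma')$ both have colour $n$, so they are not adjacent. This means that some member of $K'_b$ extends some member of $K'_a$. Thus $(K'_a)_{a\in S'}$ is a $|\Delta(\gamma,\gamma')|$-skeleton, contradicting the minimality of $\theta$.

So $\theta$ is finite (compare the finite width case in \cite{lh}). By the compactness of the space $(\theta\times\theta)^S$, there is a map $\ell$ that satisfies \eqref{eq:labels} on all of $S$. It has a constant value $(\xi,\eta)$ on some cofinal $S'\subseteq S$, and $\bigcup_{a\in S'}y^a_\xi$ is a solution on $W$.
\end{proof}

The third construction supplies the cardinal arithmetic for Lemma \ref{lem:skeleton} when $\delta$ is singular. Shelah \cite[Conclusion 2.4]{sh1006} proved that $\Chr(\omega,\nu)$ implies the singular cardinal hypothesis above $\nu$. We need a local version of this, which we prove directly, using a graph of the same kind as his.

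\begin{lemma}\label{lem:sch}
If $\rho=\cof\delta<\delta$ and $\Chr(\rho,\delta^+,2^\delta)$ holds, then $2^\delta=\delta^+$.
\end{lemma}
\begin{proof}
Let $(\delta_n)_{n<\rho}$ be cofinal in $\delta$. For $\alpha<\delta^+$ and $n<\rho$, let $B_{\alpha,n}=\{\gamma\le\alpha\mid e_\alpha(\gamma)<\delta_n\}$. These sets have size less than $\delta$, and $\bigcup_{n<\rho}B_{\alpha,n}=\alpha+1$.

We build a graph in $\rho^+$ levels. A vertex on level $\varepsilon$ is a triple $v=(\varepsilon,\gamma,p)$. Here $\gamma<\delta^+$ is called the \emph{position} of $v$, and $p$ is a partial function from $\rho$ to the vertices on lower levels such that
\begin{equation}\label{eq:thin}
\text{for all $\alpha,n$, the position of $p(\xi)$ lies in $B_{\alpha,n}$ for fewer than $\rho$ many $\xi$.}
\end{equation}
We join $v$ to all vertices in $\ran p$. By induction on the levels, the graph has size at most $2^\delta$.

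The positions in a subgraph of size at most $\delta$ are bounded by some $\alpha<\delta^+$. For $n<\rho$, consider its vertices with position in $B_{\alpha,n}$. Among these, each has fewer than $\rho$ neighbours on lower levels, and none on its own, so they can be $\rho$-coloured by recursion on the levels. The subgraph therefore needs at most $\rho\cdot\rho=\rho$ colours. By assumption, the whole graph has a $\rho$-colouring $c$.

For $t<\rho$, let $Y_t$ be the set of positions of the vertices of colour $t$, and call $t$ \emph{frequent} if $|Y_t|\ge\delta$. Pick $\gamma^*<\delta^+$ that belongs to $Y_t$ only for frequent $t$. The colour of $(0,\gamma^*,\emptyset)$ is frequent, so we may list the frequent colours as $(t_\xi)_{\xi<\rho}$, allowing repetitions. Since $\delta^{<\rho}=\delta$, there are injections $g_\xi\colon{}^\xi\delta\to Y_{t_\xi}$ for $\xi<\rho$.

Call $x\in{}^\rho\delta$ \emph{bad for} $(\alpha,n)$ if $g_\xi(x\res\xi)\in B_{\alpha,n}$ for $\rho$ many $\xi$. Such an $x$ is determined by the resulting partial function from $\rho$ to $B_{\alpha,n}$. As $\delta$ is a strong limit, fewer than $\delta$ many $x$ are bad for any given pair.

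Now suppose that $2^\delta>\delta^+$. Since $\delta^\rho=2^\delta$, some $x$ is bad for no pair. For $\xi<\rho$, let $p(\xi)$ be a vertex with colour $t_\xi$ and position $g_\xi(x\res\xi)$. Then $p$ satisfies \eqref{eq:thin}, so $(\varepsilon,\gamma^*,p)$ is a vertex for all large $\varepsilon<\rho^+$. Its colour is frequent by the choice of $\gamma^*$, and yet it has a neighbour of every frequent colour. This is a contradiction.
\end{proof}

\section{Retrieving large cardinals without lists}\label{section:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\kappa$ is $(\delta^+,\lambda)$-compact, then $\Chr(\delta,\kappa,\lambda)$ holds by Fact~\ref{fact:fh}. Conversely, assume $\Chr(\delta,\kappa,\lambda)$. Since $2^\delta\le\lambda$, hypotheses (a) and (b) and Lemma \ref{lem:sch} give $2^\delta=\delta^+$. By Lemmas \ref{lem:skeleton} and \ref{lem:narrowing}, every ${<}\kappa$-solvable $\delta^+$-system on a set of size at most $\lambda$ is solvable. So $\kappa$ is $(\delta^+,\lambda)$-compact by Lemma \ref{lem:systems}.

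Now let $\delta$ be almost strongly compact. It is a strong limit, because a cardinal $\nu$ that is $(\theta^+,\nu)$-compact exceeds $2^\theta$ \cite[Observation 22]{fh}. By Fact \ref{fact:fh}, it satisfies (a) for all $\lambda$. There are arbitrarily large $\lambda$ with $\lambda^\delta=\lambda$, so the first item follows.

For the second item, it suffices to show that if $\lambda^{<\kappa}=\lambda$, then the $(\delta^+,\lambda)$-filter extension property of $\kappa$ implies the $(\kappa,\lambda)$-filter extension property. Let $F$ be a ${<}\kappa$-complete filter on $E\subseteq\cP(I)$, where $|E|\le\lambda$. Enlarging $E$ and closing $F$ upwards, we may assume that $E$ is closed under unions of fewer than $\kappa$ sets. Let $U\supseteq F$ be a ${<}\delta^+$-complete filter that measures $E$. Suppose that $\gamma<\kappa$ and that the sets $A_\xi\in U$, for $\xi<\gamma$, have no common point. For $i\in I$, let $h(i)$ be the least $\xi$ with $i\notin A_\xi$. Then $\{Z\subseteq\gamma\mid h^{-1}[Z]\in U\}$ is a nonprincipal $\delta^+$-complete ultrafilter on $\gamma$. Its completeness is a measurable cardinal in $(\delta,\kappa)$, contrary to our assumption. Hence $U$ is ${<}\kappa$-complete.
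\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Assume (1), and let $\chi(\theta)$ be the least $\kappa>\theta$ with $\Chr(\theta,\kappa)$. Given an infinite cardinal $\delta_0$, choose cardinals $\delta_{n+1}>2^{\delta_n}$ for $n<\omega$ such that $\chi(\theta)\le\delta_{n+1}$ for all infinite $\theta\le\delta_n$. Then $\delta=\sup_n\delta_n$ is a singular strong limit cardinal, and $\Chr(\theta,\delta^+)$ holds for all infinite $\theta<\delta$. By Theorem \ref{th:main}, the cardinal $\chi(\delta)$ is $(\delta^+,\lambda)$-compact for arbitrarily large $\lambda$. In particular, it is $\delta_0^+$-strongly compact, which proves (2).

Assume (2). Given an infinite $\kappa_0$, let $\kappa_{n+1}$ be $\kappa_n^+$-strongly compact for $n<\omega$. Every cardinal above a $\tau$-strongly compact one is $\tau$-strongly compact, so $\sup_n\kappa_n$ is almost strongly compact. This proves (3). Finally, (3) implies (1) by Fact \ref{fact:fh}.
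\end{proof}

\section{List colouring in few pieces}\label{section:pieces}

We will use the following case of the free set theorem (see Hajnal \cite{hajnal}). If $\nu$ is infinite and $\Phi\colon\nu^{++}\to[\nu^{++}]^{\le\nu}$, then there is $H\subseteq\nu^{++}$ of size $\nu^{++}$ such that $\beta\notin\Phi(\alpha)$ for all distinct $\alpha,\beta\in H$.

\begin{proof}[Proof of Theorem \ref{th:pieces}]
The forward direction holds by Fact \ref{fact:fh}. For the converse, we apply Lemma \ref{lem:systems}. Let $T$ be a ${<}\kappa$-solvable $\delta$-system on a set $W$ of size at most $\lambda$. Each $T_a$ has size less than $\delta$.

We use $\delta\times\delta$ as the set of colours. A \emph{selector} is a subset of $\delta\times\delta$ of size less than $\delta$ with at most one point in each column $\{\xi\}\times\delta$. Let $\G$ be the graph of the family of all injective labellings $f$ of $T$ whose range is a selector, and let $L(f)=\ran f$. This graph has size at most $\lambda$. By Observation \ref{obs:local} and our assumption, it is $L$-colourable in $\mu$ pieces for some infinite $\mu<\delta$. So there is a map $c$ with $c(f)\in\mu\times\ran f$, such that any two vertices with the same value meet.

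Let $j<\mu$ and $k\in\delta\times\delta$. Call $y\in T_a$ \emph{$(j,k)$-good} if for every selector $E$, there is a vertex $f$ with domain $T_a$ such that
\[f(y)=k,\qquad c(f)=(j,k),\qquad E\cap\ran f\subseteq\{k\}.\]
Any two $(j,k)$-good functions $y\in T_a$ and $y'\in T_b$ are compatible. To see this, take a witness $f$ for $y$ and $\emptyset$, and then a witness $f'$ for $y'$ and $\ran f$. The injections $f$ and $f'$ meet, and their only common value is $k$.

Call $Z\subseteq\delta\times\delta$ \emph{small} if it has $\delta$ points in fewer than $\delta$ of the columns. The small sets form a proper $\delta$-complete ideal. Let $Z_y$ be the set of all $k$ such that $y$ is $(j,k)$-good for no $j<\mu$, and call $y$ \emph{strong} if $Z_y$ is small.

\begin{claim}
Every $T_a$ has a strong member.
\end{claim}
\begin{proof}
Suppose not, and let $\nu=|T_a|\cdot\mu<\delta$. Assign distinct columns to the $y\in T_a$ so that $Z_y$ has $\delta$ points in the column of $y$, and pick distinct such points $k_{y,\alpha}$ for $\alpha<\nu^{++}$. For $j<\mu$, let the selector $E_{y,\alpha,j}$ witness that $y$ is not $(j,k_{y,\alpha})$-good. The set
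\[\Phi(\alpha)=\{\beta<\nu^{++}\mid k_{y',\beta}\in E_{y,\alpha,j}\text{ for some }y,y'\in T_a\text{ and }j<\mu\}\]
has size at most $\nu$, since each triple $(y,y',j)$ contributes at most one $\beta$. Choose distinct $\alpha_y$, for $y\in T_a$, from a free set for $\Phi$. Then $f(y)=k_{y,\alpha_y}$ defines a vertex, and $c(f)=(j,f(y))$ for some $j$ and $y$. By freeness, $E_{y,\alpha_y,j}\cap\ran f\subseteq\{f(y)\}$. This contradicts the choice of $E_{y,\alpha_y,j}$.
\end{proof}

Let $P_a\subseteq T_a$ consist of the restrictions to $a$ of the strong members of all $T_b$ with $b\supseteq a$. These sets are nonempty and form a $\delta$-system. Moreover, $|P_a|\le\mu$. Indeed, given $\mu^+$ strong functions $y$, some $k$ lies outside of all the sets $Z_y$. Two of the functions are then $(j,k)$-good for the same $j$, and hence compatible.

We finish with Kurepa's argument for narrow trees. Let $Q_a$ be the set of members of $P_a$ that have an extension in $P_b$ for every $b\supseteq a$. As $\mu<\delta$, we have $Q_a=\{y\res a\mid y\in P_b\}$ for all sufficiently large $b$. Thus $Q_a\ne\emptyset$, and restriction maps $Q_b$ onto $Q_a$ whenever $a\subseteq b$.

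There is $a$ such that this map is injective for all $b\supseteq a$. Otherwise, we find an increasing chain $(a_\eta)_{\eta<\mu^+}$ such that no restriction map $Q_{a_{\eta+1}}\to Q_{a_\eta}$ is injective. Its union $b$ has size less than $\delta$. For each $\eta$, some two members of $Q_b$ agree on $a_\eta$ and differ on $a_{\eta+1}$. These are $\mu^+$ distinct pairs, although $|Q_b|\le\mu$.

For such $a$, fix $y\in Q_a$. Its unique extensions in the sets $Q_b$, for $b\supseteq a$, are pairwise compatible, and their union is a solution of $T$ on $W$.
\end{proof}

\section{On the necessity of the hypotheses}\label{section:hypotheses}

We record two applications of standard forcing arguments. The first is in the spirit of \cite{bdm} and \cite{sh347}.

\begin{proposition}
Assume the $\GCH$, and let $\kappa$ be supercompact. After Prikry forcing at $\kappa$, the principle $\Chr(\delta,\kappa)$ holds for all $\delta<\kappa$ of uncountable cofinality, but $\kappa$ is not $(\omega_1,\kappa^+)$-compact.
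\end{proposition}
\begin{proof}
Prikry forcing $\mathbb P$ preserves cardinals and the $\GCH$. Let $\dot\G$ name a graph on $\lambda\ge\kappa$ whose subgraphs of size less than $\kappa$ are $\delta$-colourable, and let $j\colon V\to M$ witness $\lambda$-supercompactness. In $M$, there is a $j(\mathbb P)$-name $\dot c$ for a $\delta$-colouring of the restriction of $j(\dot\G)$ to $j[\lambda]$. By the Prikry property, for each stem $s\in[\kappa]^{<\omega}$ and each $v<\lambda$, there is a unique $c_s(v)<\delta$ that some condition with stem $s$ forces to be $\dot c(j(v))$. If $(s,A)$ forces $u$ and $v$ to be adjacent, then $(s,j(A))$ forces $j(u)$ and $j(v)$ to be adjacent, and so $c_s(u)\ne c_s(v)$. Hence, if $s_n$ consists of the first $n$ points of the Prikry sequence, then $v\mapsto(c_{s_n}(v))_{n<\omega}$ is a colouring with at most $\delta^\omega=\delta$ colours.

The set of ordinals below $\kappa^+$ that have cofinality $\kappa$ in $V$ remains stationary and non-reflecting, and its members now have cofinality $\omega$. By \cite[Claim 1.1]{sh1006}, such a subset of a regular cardinal $\nu=\nu^\omega$ refutes $\Chr(\omega,\nu,\nu)$. So $\kappa$ is not $(\omega_1,\kappa^+)$-compact, by Fact \ref{fact:fh}.
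\end{proof}

Taking $\lambda=\kappa^+$ and any strong limit $\delta<\kappa$ of uncountable cofinality, we see that (a) cannot be omitted from Theorem \ref{th:main}.

\begin{proposition}
Let $\delta=\delta^{<\delta}$ be uncountable, let $\kappa>\delta$ be weakly compact, and let $g$ be $\Add(\delta,\kappa)$-generic. In $V[g]$, we have $\kappa=2^\delta=\kappa^{<\kappa}$, and $\kappa$ is not $(\delta^+,\kappa)$-compact. However, every graph $\G$ on $\kappa$ with lists $L(v)\in[\kappa]^{<\kappa}$, whose subgraphs of size less than $\kappa$ are $L$-colourable, is $L$-colourable in $\delta$ pieces. In particular, $\Chr(\delta,\kappa,\kappa)$ holds.
\end{proposition}
\begin{proof}
The cardinal arithmetic is standard, and $2^\delta=\kappa$ rules out $(\delta^+,\kappa)$-compactness by \cite[Observation 22]{fh}. In $V$, take an elementary embedding $j\colon M\to N$ with critical point $\kappa$, where $M$ and $N$ are transitive, ${<}\kappa$-closed models of $\ZFC^-$ of size $\kappa$, and $M$ contains $V_\kappa$ and names for $\G$ and $L$. Let $\mathbb Q=\Add(\delta,j(\kappa)\setminus\kappa)$. If $h$ is $\mathbb Q$-generic over $V[g]$, then $j$ lifts to $j\colon M[g]\to N[g\times h]$.

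The model $M[g]$ contains $L$-colourings of all subgraphs of size less than $\kappa$. Also, $\G$ and $L$ are the restrictions of $j(\G)$ and $j(L)$ to $\kappa<j(\kappa)$. By elementarity, $\G$ is $L$-colourable in $N[g\times h]$. So in $V[g]$, there is a $\mathbb Q$-name $\dot c$ for an $L$-colouring of $\G$.

As $\delta^{<\delta}=\delta$ and $|j(\kappa)|=2^\delta$ in $V[g]$, the theorem of Engelking and Kar\l owicz \cite{ek} shows that $\mathbb Q$ is a union of $\delta$ centred sets there. For each vertex $v$, pick a condition $q_v$ that decides $\dot c(v)$. On the vertices $v$ for which $q_v$ lies in a given centred set, the decided values form an $L$-colouring.
\end{proof}

If $\delta$ is indestructibly supercompact in the sense of Laver \cite{laver}, then (a) holds in this extension, so (b) cannot be omitted from Theorem \ref{th:main}. The proposition also shows that inaccessibility in Theorem \ref{th:pieces} cannot be weakened to $\delta^{<\delta}=\delta$.

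\section*{Open Questions}

Theorem \ref{th:global} uses a compactness cardinal for every number of colours. We have not been able to decide its version for a single cardinal.

\begin{question}
Assume the $\GCH$, and let $\kappa$ be an uncountable limit cardinal such that $\Chr(\delta,\kappa)$ holds for all infinite $\delta<\kappa$. Is $\kappa$ almost strongly compact?
\end{question}

\begin{question}
Does Theorem \ref{th:global} remain true if (1) is only required for regular $\delta$?
\end{question}

\end{document}
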